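# Carathéodory's extension theorem in two cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $[0,\infty]$-valued premeasure on an algebra has a largest extension to the generated σ-algebra. The proof uses neither Carathéodory's splitting identity nor approximation of measurable sets, and it makes no reduction to the finite case. We consider families of sets that are *pairwise separated* by members of a given collection. Countable additivity then follows from two observations: one cuts up a cover, and the other cuts up the family.

## 1. The theorem and earlier proofs

Let $\mathcal B$ be an algebra of subsets of $X$. A *premeasure* is a map $\rho:\mathcal B\to[0,\infty]$ such that $\rho(\emptyset)=0$ and $\rho(\bigcup_n B_n)=\sum_n\rho(B_n)$ whenever the $B_n\in\mathcal B$ are disjoint and their union is in $\mathcal B$. In particular, $\rho$ is finitely additive and monotone.

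**Theorem.** *Every premeasure $\rho$ on $\mathcal B$ extends to a measure $\mu$ on $\sigma(\mathcal B)$ with the following property: if $\nu$ is a measure on $\sigma(\mathcal B)$ and $\nu\le\rho$ on $\mathcal B$, then $\nu\le\mu$.*

No finiteness or σ-finiteness is assumed. This is the main result of Van Belle [9, Theorems 7.3 and 7.4]. In his language, the last property says that $\mu$ is a right Kan extension, and $\mu|_{\mathcal B}=\rho$ says that this extension is proper.

The theorem is classical. The difficulty is to show that the outer measure defined by countable covers is additive on $\sigma(\mathcal B)$. The main known arguments are as follows.

* **Splitting** (Carathéodory [3]). One shows that the sets $E$ satisfying $\mu(T)=\mu(T\cap E)+\mu(T\setminus E)$ for all $T$ form a σ-algebra containing $\mathcal B$, on which $\mu$ is a measure. The usual proof treats finite unions first and then countable disjoint unions [5, §1.4]. Badger's recent account [1] also relies on this result. The shortest version I know, which I recall from Falconer [4, §1.1], proves by induction that
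$$\mu(T)=\sum_{n\le N}\mu\Big(T\cap E_n\setminus\bigcup_{m<n}E_m\Big)+\mu\Big(T\setminus\bigcup_{n\le N}E_n\Big).$$
It then bounds the remainder, lets $N\to\infty$, and specializes $T$ to get additivity. I call this the *telescoping proof*.

* **Approximation.** For finite $\rho$, one takes the closure of $\mathcal B$ in the pseudometric $\mu(E\triangle F)$ [2, Theorem 1.5.6]. Pinelis [7] treats general $\rho$ by localization.

* **Borel's method.** For σ-finite $\rho$, one reduces to the bounded case and extends by transfinite induction [6].

* **Kan extensions** [9]. This proof combines a theory of lax transformations with an approximation argument, given in its Appendix B.

### What is new

The contribution is the proof of additivity in Steps 2–4 below, and especially Step 3. I know of no earlier appearance of this argument.

Closure under countable unions, the central computation in the splitting and approximation proofs, becomes a two-case observation about sets. There is no identity to iterate, no induction and no remainder to estimate. Finite unions need no separate treatment, and neither do infinite values. Countable additivity is a special case of the property being preserved.

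The comparison has two limits. First, the gain over the telescoping proof is in what has to be computed; the two proofs are of similar length. Second, I use Zorn's lemma for brevity. Remark 1 removes it.

Step 1 is classical, as is the device of sorting points by the first set of a sequence that contains them. Describing measurability through *two* separated sets is also known [8, Chapter 1]. The new ingredient is to use countably many sets, with a possibly different separator for each pair.

## 2. The proof

### Step 1. The outer measure

A *cover* of $S\subseteq X$ is a countable family $(C_k)$ in $\mathcal B$ whose union contains $S$. Its *cost* is $\sum_k\rho(C_k)$. Let $\mu(S)$ be the infimum of the costs of the covers of $S$.

Clearly $\mu$ is monotone and $\mu\le\rho$ on $\mathcal B$. Pooling covers of sets $S_1,S_2,\dots$ of cost at most $\mu(S_n)+\varepsilon2^{-n}$ gives
$$\mu\Big(\bigcup_n S_n\Big)\le\sum_n\mu(S_n).\tag{1}$$

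Let $\nu$ be a premeasure on an algebra containing $\mathcal B$, with $\nu\le\rho$ on $\mathcal B$. If $E$ is in that algebra and $(C_k)$ covers $E$, then
$$\nu(E)=\sum_k\nu\Big(E\cap C_k\setminus\bigcup_{j<k}C_j\Big)\le\sum_k\rho(C_k).$$
So $\nu\le\mu$, which is the maximality in the theorem. The case $\nu=\rho$ shows that $\mu=\rho$ on $\mathcal B$. It remains to reverse (1) for disjoint sets in $\sigma(\mathcal B)$.

Say that a set *separates* two sets if it contains one and is disjoint from the other. Call a collection $\mathcal F$ of subsets of $X$ **good** if
$$\sum_i\mu(S_i)\le\mu\Big(\bigcup_i S_i\Big)\tag{2}$$
for every countable family $(S_i)$ of subsets of $X$, any two of which are separated by a member of $\mathcal F$. It suffices to check finite families, because $\mu$ is monotone and the sum is the supremum of its finite partial sums.

### Step 2. First cut: $\mathcal B$ is good

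Let $S_1,\dots,S_r$ be pairwise separated by members of $\mathcal B$. Choose one separator for each pair. These divide $X$ into finitely many cells $Q\in\mathcal B$, each of which meets at most one $S_i$.

Cut any cover $(C_k)$ of $\bigcup_i S_i$ into the pieces $C_k\cap Q$. This does not change its cost. The pieces that meet $S_i$ cover $S_i$, and no piece is used for two values of $i$. Hence the cost is at least $\sum_i\mu(S_i)$, which proves (2).

### Step 3. Second cut: adding complements and countable unions

*A good collection $\mathcal F$ stays good when we add the complement of a member, or a countable union of members.*

A set and its complement separate the same pairs, so only unions need an argument. Let $F=\bigcup_{n\ge1}F_n$ with $F_n\in\mathcal F$, and let $(S_i)$ be pairwise separated by members of $\mathcal F\cup\{F\}$. Cut each $S_i$ into the pieces
$$S_{i,n}=S_i\cap F_n\setminus\bigcup_{m<n}F_m\quad(n=1,2,\dots),\qquad S_{i,\infty}=S_i\setminus F.$$

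Any two different nonempty pieces $S_{i,m}$ and $S_{j,n}$, where $m\le n\le\infty$, are separated by a member of $\mathcal F$:

* If $m<n$, then $F_m$ separates them.
* If $m=n$, then $i\ne j$ and the two pieces lie on the same side of $F$. So $F$ does not separate $S_i$ and $S_j$. Hence a member of $\mathcal F$ does, and it also separates the pieces.

By (1) and the goodness of $\mathcal F$,
$$\sum_i\mu(S_i)\le\sum_{i,n}\mu(S_{i,n})\le\mu\Big(\bigcup_i S_i\Big).$$

### Step 4. Conclusion

A finite family needs only finitely many separators, so the union of a chain of good collections is good. By Step 2 and Zorn's lemma, $\mathcal B$ lies in a maximal good collection $\mathcal F$. By Step 3, $\mathcal F$ is a σ-algebra, so it contains $\sigma(\mathcal B)$.

Two disjoint members of $\mathcal F$ are separated by either one of them. Thus (1) and (2) both hold for every disjoint sequence in $\sigma(\mathcal B)$, and $\mu$ is a measure there. ∎

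## 3. Remarks

The proof above does not depend on any of these remarks.

**1. Zorn's lemma can be avoided.** Let $\mathcal M$ consist of the sets $E$ such that $\mathcal G\cup\{E\}$ is good for every good $\mathcal G\supseteq\mathcal B$. Clearly $\mathcal B\subseteq\mathcal M$.

Fix a good $\mathcal G\supseteq\mathcal B$. Finitely many members of $\mathcal M$ can be added to it one at a time, so $\mathcal G\cup\mathcal M$ is good. Now let $E$ be the complement of a member of $\mathcal M$, or a countable union of members. By Step 3, $\mathcal G\cup\mathcal M\cup\{E\}$ is good, and hence so is its subcollection $\mathcal G\cup\{E\}$. Since $\mathcal G$ was arbitrary, $E\in\mathcal M$.

Thus $\mathcal M$ is a σ-algebra, and taking $\mathcal G=\mathcal B$ shows that it is good. It can replace $\mathcal F$ in Step 4. The only choice then needed is the countable choice of covers in (1), as in the classical proof.

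**2. The full classical domain is recovered.** The maximal collection $\mathcal F$ is exactly Carathéodory's σ-algebra. If $E\in\mathcal F$, then (1) and (2), applied to the pair $T\cap E$ and $T\setminus E$, give the splitting identity.

Conversely, suppose that $E$ satisfies the splitting identity. Let $(S_i)$ be pairwise separated by members of $\mathcal F\cup\{E\}$, with union $S$. The nonempty sets $S_i\cap E$ are pairwise separated by members of $\mathcal F$, and so are the nonempty sets $S_i\setminus E$. Hence
$$\sum_i\mu(S_i)\le\mu(S\cap E)+\mu(S\setminus E)=\mu(S),$$
and $E\in\mathcal F$ by maximality.

**3. The argument also works without any additivity.** Unlike the telescoping proof, it does not need the same function on both sides of (2). To pass from $\mathcal B$ to $\sigma(\mathcal B)$, we used only that the function on the left is an outer measure and that the function on the right is monotone.

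For example, let $\alpha$ be any outer measure on $\sigma(\mathcal B)$, and fix $B\in\mathcal B$. Let $c$ be the supremum of $\sum_i\alpha(B_i)$ over finite disjoint families in $\mathcal B$ contained in $B$. Restrict all sets to $\sigma(\mathcal B)$ and replace (2) by
$$\sum_i\alpha(B\cap S_i)\le c.$$
The cells of Step 2 show that finitely many sets pairwise separated by members of $\mathcal B$ lie in disjoint members of $\mathcal B$. So $\mathcal B$ is good in this new sense. Steps 3 and 4 then give the same bound for every disjoint sequence in $\sigma(\mathcal B)$.

Hence the variation of $\alpha$ on $B$ is the same over $\mathcal B$ as over $\sigma(\mathcal B)$. This is [9, Corollary B.3], the main analytic input to the categorical proof, obtained here without approximation.

**4. Uniqueness for σ-finite $\rho$.** This follows from maximality in the standard way; compare [1, Lemma 2.6]. Let $\nu$ be another extension, so that $\nu\le\mu$. For $E\in\sigma(\mathcal B)$ and $C\in\mathcal B$ with $\rho(C)<\infty$,
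$$\nu(C\cap E)+\nu(C\setminus E)=\rho(C)=\mu(C\cap E)+\mu(C\setminus E).$$
This forces $\nu(C\cap E)=\mu(C\cap E)$. Summing over a countable partition of $X$ into such sets $C$ gives $\nu(E)=\mu(E)$.
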